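\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}

\DeclareMathOperator{\rt}{rt}
\newcommand{\Aw}{A/{\sim}}
\newcommand{\As}{A/{\approx}}

\begin{document}

\title[Automata respecting intervals: a short proof]{A short proof of the \v{C}ern\'{y} conjecture for automata \\ respecting intervals of a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grech and Kisielewicz proved that a strongly connected automaton respecting the intervals of an scc-dense digraph satisfies the \v{C}ern\'{y} conjecture whenever its quotient by the weakly connected components of the digraph does. We give a short proof of this theorem by counting convex sets of vertices. The proof yields more: if the automaton has $N$ states and the quotient has $k$, then the reset threshold of the automaton exceeds that of the quotient by at most $(N-k)(N-1)$.
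\end{abstract}

\maketitle

All automata $A=\langle Q,\Sigma,\delta\rangle$ below are finite, deterministic and complete. We write $qw$ for the state reached from $q\in Q$ by reading a word $w\in\Sigma^*$, and we put $Xw=\{qw:\ q\in X\}$ for $X\subseteq Q$.

A word $w$ \emph{collapses} $X$ if $|Xw|=1$, and it is a \emph{reset word} if it collapses $Q$. An automaton $A$ that has a reset word is \emph{synchronizing}, and the least length of such a word is its \emph{reset threshold} $\rt(A)$. The central question about this number is the following.
\bigskip

\textbf{Conjecture} (\v{C}ern\'{y} \cite{Cer}) \emph{If an automaton $A$ with $N$ states is synchronizing, then $\rt(A)\leq (N-1)^2$.}
\bigskip

Only cubic bounds are known in general. Volkov's survey \cite{Vol} and his annotated list \cite{List} describe the special cases that have been settled, and we recall a few of them.

In 1990, Eppstein \cite{Epp} obtained the conjectured bound for automata preserving a cyclic order. Circular automata were settled by Dubuc \cite{Dub} in 1998, and Eulerian automata by Kari \cite{Kar} a few years later. Ananichev and Volkov \cite{AV,AV1} treated monotonic and generalized monotonic automata. In 2007, Trahtman \cite{Tra} used a stable partial order to handle aperiodic automata, and in 2009, Volkov \cite{Vol1} extended this approach to weakly monotonic automata. In 2012, Grech and Kisielewicz \cite{GK} brought cyclic and partial orders into one framework, that of automata \emph{respecting the intervals} of a digraph, and proved a reduction theorem for such automata.

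Here we give a simpler proof of their theorem. (Comparisons and statement numbers refer to the arXiv version of \cite{GK}.) We keep their plan, which is to send all the states into one weakly connected component of the digraph, then into one strongly connected component, and then to one state. The core of their argument is an induction with an analysis of cases, showing that a collapsing set extends to a collapsing interval \cite[Lemma~2.4]{GK}. We replace it with a count that involves no automaton: a dense component with $c$ vertices has at most $(c-1)^2$ \emph{convex} subsets with more than one element (Lemma~\ref{count}). This count is sharp, so no length estimate has to be optimized, and neither trivial components nor strongly connected digraphs need separate treatment. The other ingredients are known arguments, which we credit and prove where they occur.

\section{Preliminaries}

An automaton is \emph{strongly connected} if each state can be taken to each other state by some word. If there are $n$ states, a shortest such word has length at most $n-1$.

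An equivalence $\sim$ on $Q$ is a \emph{congruence} if $x\sim y$ implies $xa\sim ya$ for all $a\in\Sigma$. The letters then act on the classes, which gives the \emph{quotient automaton} $\Aw$. If $A$ is strongly connected or synchronizing, then so is $\Aw$. Whether the \v{C}ern\'{y} bound always lifts from $\Aw$ to $A$ is an open problem; see \cite{RV}.

An automaton \emph{preserves} a partial order $\leq$ on its states if $x\leq y$ implies $xa\leq ya$ for all letters $a$. A nonempty set $S$ of states is \emph{connected} if the graph joining the comparable elements of $S$ is connected. The next proposition is a crude form of an argument of Trahtman \cite{Tra} and Volkov \cite{Vol1}, which is also used in \cite{GK}.

\begin{Prop}\label{order}
In a strongly connected automaton with $n$ states that preserves a partial order, every connected set $S$ is collapsed by a word of length at most $(|S|-1)(n-1)$.
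\end{Prop}

\begin{proof}
If $|S|>1$, then $S$ contains states $x<y$. Take a word $u$ of length at most $n-1$ such that $xu$ is a maximal state. Since $xu\leq yu$, we have $xu=yu$, and so $|Su|<|S|$. The set $Su$ is again connected, because $u$ preserves the order. Induction on $|S|$ completes the proof.
\end{proof}

\section{Intervals in digraphs}

We first recall the definitions of \cite{GK}. Let $D$ be a digraph on $Q$. Its strongly and weakly connected components are called \emph{sc-components} and \emph{wc-components}. Paths are directed and may repeat vertices.

For $x\neq y$, the \emph{interval} $[x,y]$ consists of the vertices of those paths from $x$ to $y$ on which $x$ and $y$ each occur only once. By convention, $[x,x]$ is the sc-component of $x$. Thus $[x,y]\neq\emptyset$ exactly when there is a path from $x$ to $y$. If $x,y$ lie in an sc-component $C$, then $\{x,y\}\subseteq[x,y]\subseteq C$. For distinct vertices $x,y,z$ we have
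\begin{equation}\label{between}
z\in[x,y]\iff
\begin{array}{l}
\text{some path from $x$ to $z$ avoids $y$, and}\\
\text{some path from $z$ to $y$ avoids $x$.}
\end{array}
\end{equation}
For one direction, cut a path at $z$. For the other, shorten each of the two paths so that it repeats no vertex, and join them.

An automaton $A=\langle Q,\Sigma,\delta\rangle$ \emph{respects the intervals} of $D$ if, for all $a\in\Sigma$ and all distinct $x,y\in Q$,
\begin{itemize}
\item[(i)] $[x,y]\neq\emptyset$ implies $[xa,ya]\neq\emptyset$;
\item[(ii)] $[x,y]a\subseteq[xa,ya]$ whenever $x$ and $y$ lie in the same sc-component;
\item[(iii)] $xa=ya$ implies $|[x,y]a|\leq 1$ or $|[y,x]a|\leq 1$.
\end{itemize}
(We need nothing about the case $x=y$.) By (i), the partitions into wc-components and into sc-components define congruences, which we denote by $\sim$ and $\approx$, respectively. Again by (i), the automaton $\As$ preserves the partial order in which $C\leq C'$ means that $D$ has a path from $C$ to $C'$.

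An sc-component $C$ is \emph{dense} if $[x,y]\cup[y,x]=C$ for all $x,y\in C$. The digraph is \emph{scc-dense} if all its sc-components are dense.

We add one notion. A subset $X$ of an sc-component is \emph{convex} if
$$[x,y]\subseteq X\quad\text{or}\quad [y,x]\subseteq X\qquad\text{for all distinct } x,y\in X.$$
In a directed cycle, for instance, the nonempty convex sets are the arcs. In this language, the extension of (iii) from letters to words \cite[Lemma~2.1]{GK} reads as follows.

\begin{Lemma}\label{fibre}
Suppose that $A$ respects the intervals of $D$. For every sc-component $C$, word $w$ and state $q$, the set $X=\{x\in C:\ xw=q\}$ is convex.
\end{Lemma}

\begin{proof}
We show, by induction on $|w|$, that if $x\neq y$ lie in one sc-component and $xw=yw$, then $w$ collapses $[x,y]$ or $[y,x]$. This is enough, since for $x,y\in X$ the collapsed interval contains $x$ and therefore lies in $X$.

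The word $w$ is nonempty, so let $w=av$ with $a\in\Sigma$. If $xa=ya$, apply (iii). Otherwise $xa$ and $ya$ are distinct states of one sc-component, so $v$ collapses $[xa,ya]$ or $[ya,xa]$. By (ii), $av$ then collapses $[x,y]$ or $[y,x]$.
\end{proof}

We come to the key lemma. It says that a dense component has no more convex sets than a cycle of the same size.

\begin{Lemma}\label{count}
A dense sc-component $C$ with $c$ vertices has at most $(c-1)^2$ convex subsets with more than one element.
\end{Lemma}

\begin{proof}
We may assume that $c\geq2$. Call $x\in X$ a \emph{head} of a set $X\subseteq C$ if $[x,y]\subseteq X$ for all $y\in X\setminus\{x\}$.
\medskip

\noindent\emph{Claim 1. Every nonempty convex set $X\subsetneq C$ has a head.}
\medskip

Fix $t\in C\setminus X$. For distinct $x,y\in X$, write $x\prec y$ if $t\notin[x,y]$. At least one of $x\prec y$ and $y\prec x$ holds by convexity, and at most one holds by density. If $x\prec y$, then $[y,x]$ contains $t$, so convexity gives $[x,y]\subseteq X$. By \eqref{between}, $x\prec y$ holds if and only if
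\begin{itemize}
\item[(a)] every path from $x$ to $t$ contains $y$, or
\item[(b)] every path from $t$ to $y$ contains $x$.
\end{itemize}
Each of (a) and (b) is a transitive relation between $x$ and $y$.

Suppose that $x\prec y\prec z\prec x$. Two of these three relations satisfy the same condition, (a) or (b), and by cyclic symmetry we may take them to be $x\prec y$ and $y\prec z$. Then $x\prec z$, which contradicts $z\prec x$. Hence $\prec$ is a linear order on $X$, and its least element is a head.
\medskip

\noindent\emph{Claim 2. If $X$ and $Y$ have a common head $x$, then $X\subseteq Y$ or $Y\subseteq X$.}
\medskip

Otherwise, choose $y\in X\setminus Y$ and $z\in Y\setminus X$. Then $x,y,z$ are distinct, $z\notin[x,y]$ and $y\notin[x,z]$. Take a shortest path from $x$ to the set $\{y,z\}$. By symmetry we may assume that it ends at $y$, and so avoids $z$. Density gives $z\in[y,x]$, so by \eqref{between} some path from $y$ to $z$ avoids $x$. These two paths show that $y\in[x,z]$, a contradiction.
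\medskip

By the two claims, a convex set $X$ with $2\leq|X|\leq c-1$ has a head, and is determined by that head together with $|X|$. So there are at most $c(c-2)$ such sets. Counting $C$ as well, we get at most $c(c-2)+1=(c-1)^2$.
\end{proof}

Conditions (a) and (b) are the familiar post-dominator and dominator relations of flow graphs; see \cite{GIP} for their use in questions of strong connectivity.

\section{Main result}

The last preparatory step is Eppstein's argument \cite{Epp} that the preimages along a shortest word are distinct. It also underlies \cite[Lemma~3.1]{GK}.

\begin{Lemma}\label{collapse}
Let $A$ be a synchronizing automaton respecting the intervals of an scc-dense digraph with sc-components $C_1,\ldots,C_n$. Then every sc-component $C$ is collapsed by a word of length at most $\sum_{r=1}^n(|C_r|-1)^2$.
\end{Lemma}

\begin{proof}
Let $a_1\cdots a_m$ be a shortest word that collapses $C$, say to the state $q$. For $0\leq i<m$, the set $Ca_1\cdots a_i$ lies in one sc-component. Let $X_i$ be the set of all states of that component which $a_{i+1}\cdots a_m$ sends to $q$. This set is convex by Lemma~\ref{fibre}. It contains $Ca_1\cdots a_i$, so $|X_i|>1$ by the minimality of $m$.

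If $X_i=X_j$ with $i<j$, then the shorter word $a_1\cdots a_ia_{j+1}\cdots a_m$ collapses $C$. Hence the $m$ sets $X_i$ are distinct, and Lemma~\ref{count} gives the bound.
\end{proof}

We can now prove the theorem. Its last assertion is \cite[Theorem~3.2]{GK}.

\begin{Theorem}\label{main}
Let $A$ be a strongly connected automaton with $N$ states that respects the intervals of an scc-dense digraph $D$. Let $\sim$ be the congruence whose classes are the wc-components of $D$, and let $k$ be their number. If $A$ is synchronizing, then
\begin{equation}\label{bound}
\rt(A)\leq\rt(\Aw)+(N-k)(N-1).
\end{equation}
In particular, $A$ satisfies the \v{C}ern\'{y} conjecture whenever $\Aw$ does.
\end{Theorem}

\begin{proof}
Let $C_1,\ldots,C_n$ be the sc-components of $D$. A reset word $u$ for $\Aw$ of length $\rt(\Aw)$ maps $Q$ into one wc-component $B$.

The sc-components contained in $B$ form a connected set of states of $\As$. There are at most $n-k+1$ of them, since each of the other $k-1$ wc-components contains an sc-component. By Proposition~\ref{order} applied to $\As$, some word $v$ with
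$$|v|\leq(n-k)(n-1)\leq(n-k)(N-1)$$
maps $B$ into one sc-component $C$. By Lemma~\ref{collapse}, $C$ is collapsed by a word $w$ with
$$|w|\leq\sum_{r=1}^n(|C_r|-1)^2\leq(N-1)\sum_{r=1}^n(|C_r|-1)=(N-n)(N-1).$$
Thus $uvw$ is a reset word for $A$, and adding the three lengths gives \eqref{bound}.

Finally, if $\rt(\Aw)\leq(k-1)^2$, then \eqref{bound} yields
$$\rt(A)\leq(k-1)(N-1)+(N-k)(N-1)=(N-1)^2.\qedhere$$
\end{proof}

\section{Corollaries and applications}

For $k=1$ the quotient has reset threshold $0$, and we recover \cite[Corollary~4.1]{GK}.

\begin{Cor}
The \v{C}ern\'{y} conjecture holds for every strongly connected automaton that respects the intervals of a weakly connected scc-dense digraph.
\end{Cor}

The automata of \v{C}ern\'{y} \cite{Cer} respect the intervals of a directed cycle and have reset threshold $(N-1)^2$. So \eqref{bound} is sharp for $k=1$.

Inequality \eqref{bound} can also be iterated. This gives a quantitative form of the multi-level construction in \cite[Section~4]{GK}.

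\begin{Cor}
Let $A_0$ be a strongly connected synchronizing automaton with $N$ states. Suppose that, for $0\leq i<\ell$, the automaton $A_i$ respects the intervals of an scc-dense digraph, and that $A_{i+1}$ is its quotient by the wc-components of this digraph. If $A_\ell$ has $k$ states and satisfies the \v{C}ern\'{y} conjecture, then
$$\rt(A_0)\leq(N-1)^2-(k-1)(N-k).$$
\end{Cor}

\begin{proof}
Let $A_i$ have $N_i$ states. By \eqref{bound}, $\rt(A_i)-\rt(A_{i+1})\leq(N_i-N_{i+1})(N-1)$. Summing over $i$, we get $\rt(A_0)\leq(k-1)^2+(N-k)(N-1)$, which equals the stated bound.
\end{proof}

Taking acyclic digraphs and $k=1$ covers the strongly connected weakly monotonic automata, although for them Volkov \cite{Vol1} has a better bound.

Finally, condition (ii) was used only in the inductive step of Lemma~\ref{fibre}. That step works equally well if a letter exchanges the two intervals, that is, if $[x,y]a\subseteq[ya,xa]$ and $[y,x]a\subseteq[xa,ya]$. Hence Theorem~\ref{main} remains true when each letter is allowed either to preserve or to exchange the intervals of each pair in an sc-component. For a directed cycle this includes the strongly connected weakly orientable automata, for which the bound $(N-1)^2$ is due to Ananichev and Volkov \cite{AV2}.

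\end{document}
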